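\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sk}{\mathfrak{S}_k}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title[The critical fractional $p$-Laplace equation]{Existence results for the critical fractional $p$-Laplace equation on domains with nontrivial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a theorem of Bahri--Coron type for the critical fractional $p$-Laplace equation with a positive potential, in dimensions $N>sp^2$. The proof needs no classification of the bubbles. If $sp>N/(N+p-1)$, there is a positive solution for every such potential, and there are infinitely many for almost every multiple of it. For the other values of $s$ we obtain a solution when the potential is small.
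\end{abstract}
\maketitle

\section{Introduction}
A well known theorem of Bahri and Coron \cite{BC} states that the problem
\[
-\Delta u=u^{\frac{N+2}{N-2}},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
is solvable if the smooth bounded domain $\Omega\subset\R^N$ has nontrivial homology mod $2$. Adding a positive potential makes the problem harder in high dimensions, because the potential then outweighs the attraction between distant bubbles. This question was studied by Bahri and Brezis \cite{BB} on closed manifolds, and recently by Rana, Ruzhansky and Yang \cite{RRY} on domains of hyperbolic space with $3\le N\le5$.

For the fractional Laplacian, existence results based on the topology of $\Omega$ were given in \cite{SSS} and \cite{ACH}. For the $p$-Laplacian in domains with a small hole, see \cite{MSS}. All these works rely on the classification of the positive entire solutions, which determines the critical points at infinity and their levels.

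The operator that is both nonlocal and nonlinear is the fractional $p$-Laplacian
\[
(-\Delta)^s_pu(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad 0<s<1<p .
\]
Its critical exponent is $q=\frac{Np}{N-sp}$. Brasco, Mosconi and Squassina \cite{BMS} found the decay of the Sobolev extremals. Mosconi, Perera, Squassina and Yang \cite{MPSY} treated the Brezis--Nirenberg problem, in which the potential is a negative constant. Brasco, Squassina and Yang \cite{BSY} proved a global compactness theorem, assuming a nonexistence property in half-spaces. For $p\ne2$, however, no classification of the entire solutions is available, so the levels at which compactness fails are not known. As far as we know, no existence theorem under a homological assumption on $\Omega$ has been published in this case.

The subject of this paper is the problem
\begin{equation}\label{e:main}
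\begin{cases}
(-\Delta)^s_pu+\mu Vu^{p-1}=u^{q-1},\quad u>0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a smooth bounded domain, $\mu>0$, and $V\in C^1(\R^N)$ is positive on $\overline\Omega$. We write $\|V\|=\max_{\overline\Omega}V$ and
\[
Du=u(x)-u(y),\qquad d\kappa=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad [u]^p=\iint_{\R^{2N}}|Du|^p\,d\kappa .
\]
Solutions are weak solutions in the space $X$ of all $u\in L^q(\R^N)$ that vanish outside $\Omega$ and have $[u]<\infty$. The assumption on the domain is
\begin{center}
({\bf H})\quad $H_m(\Omega;\mathbb Z)\neq0$ for some $m\ge1$.
\end{center}

\begin{theorem}\label{t:1}
Let $N>sp^2$ and let $\Omega$ satisfy {\rm({\bf H})}.
\begin{enumerate}
\item If $sp>\frac{N}{N+p-1}$, in particular if $sp\ge1$, then \eqref{e:main} has a solution for every $\mu>0$.
\item For any $s$, there is $c=c(N,s,p,\Omega)>0$ such that \eqref{e:main} has a solution whenever $0<\mu\|V\|\le c$.
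\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:2}
Let $N>sp^2$ and $sp>\frac{N}{N+p-1}$, and let $\Omega$ satisfy {\rm({\bf H})}. Then for almost every $\mu>0$, problem \eqref{e:main} has a sequence of solutions tending to $0$ in $L^p(\Omega)$. In particular it has infinitely many solutions.
\end{theorem}

\begin{remark}
Consider the equation $(-\Delta)^s_pu=\lambda u^{p-1}+u^{q-1}$, and let $\lambda_1$ be the first Dirichlet eigenvalue. For $0<\lambda<\lambda_1$, the estimates of \cite{MPSY} give a positive solution by minimization. Theorem \ref{t:1}(1) adds the whole half-line $\lambda<0$, where there is no minimizer. Some assumption on $\Omega$ is needed there, as the Pohozaev identity \cite{RS} shows when $p=2$. We do not reach the single value $\lambda=0$, which is the literal analogue of the problem in \cite{BC}. The positivity of the potential is essential in Lemma \ref{l:grad}.
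\end{remark}

We do not identify the critical points at infinity. Instead we show that a bubble of any type loses energy when it concentrates further. The concentrated functions then form a region that a suitable descent does not leave, and on this region the Sobolev inequality alone controls the number of bubbles. The descent uses variations of the independent variable, in the spirit of Jeanjean \cite{J}, so no Pohozaev identity is needed.

A second difficulty is that the potential energy of $k$ bubbles must stay below the energy of one bubble. For this we place the bubbles on curves and detect the resulting family by the Euler class of a configuration space. The use of this class to find many points in one fibre comes from waist and equipartition theorems, see \cite{KV,KHA,BZ}. Zhang \cite{Z} has recently combined peaks on circles with ideas of \cite{KV} for a subcritical Schr\"odinger equation. Theorem \ref{t:2} also uses Struwe's monotonicity argument \cite{St}.

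Section 2 sets up the variational problem and states the topological lemma. Section 3 contains the estimates of the functional and of its gradient, and Section 4 describes the structure at infinity. The two theorems are proved in Sections 5 and 6. The proofs of three lemmas are postponed to Appendices A--C.

\section{Variational structure}
From now on $N>sp^2$ and ({\bf H}) holds. Set
\[
\sigma=\frac{sp}{N}=1-\frac pq,\qquad \alpha=\frac{N-sp}{p-1},\qquad \beta=\frac{N}{N+p-1}.
\]
We have $\alpha>\beta$. Indeed, this is equivalent to $sp(N+p-1)<N^2$, which follows from $sp<N/p$ and $N+p-1\le Np$.

For $u\in X\setminus\{0\}$ and $\mu\geq0$ define
\[
G(u)=\frac{\int V|u|^p}{\|u\|_q^p},\qquad J_\mu(u)=\frac{[u]^p}{\|u\|_q^p}+\mu G(u),
\]
and let $\Sigma^+=\{u\in X: u\ge0,\ \|u\|_q=1\}$. We write $\langle Au,h\rangle=\iint|Du|^{p-2}Du\,Dh\,d\kappa$. For $u\in\Sigma^+$,
\begin{equation}\label{e:der}
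\tfrac1pJ_\mu'(u)h=\langle Au,h\rangle+\mu\int Vu^{p-1}h-J_\mu(u)\int u^{q-1}h .
\end{equation}
Let $S$ be the best constant in the inequality $S\|u\|_q^p\le[u]^p$ on $\R^N$, and put $b(t)=St^\sigma$ for $t>0$. By \cite{BMS}, there is a positive radial function $U$ with
\begin{equation}\label{e:U}
\|U\|_q=1,\qquad [U]^p=S,\qquad C^{-1}(1+|x|)^{-\alpha}\le U(x)\le C(1+|x|)^{-\alpha}.
\end{equation}

Let $\mathcal P$ be the compact metrizable space of probability measures on $\overline\Omega$ with the weak topology. For $t\ge1$, let $\mathcal A_t$ be the set of purely atomic measures $\sum a_i\delta_{x_i}\in\mathcal P$ with $\sum a_i^{1-\sigma}\le t^\sigma$. This set is compact. Indeed, if the $a_i$ are in decreasing order, then $a_i\le1/i$ and so $\sum_{i>j}a_i\le (t/j)^\sigma$. One can therefore pass to the limit atom by atom, and merging atoms only lowers $\sum a_i^{1-\sigma}$.

The concentration-compactness principle for $(-\Delta)^s_p$, proved in \cite{MS}, takes the following form when the weak limit is zero.

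\begin{lemma}\label{l:cc}
Let $u_n\in\Sigma^+$ satisfy $J_0(u_n)\le b(t)$ and $G(u_n)\to0$. Then every limit point of $u_n^q\,dx$ in $\mathcal P$ belongs to $\mathcal A_t$.
\end{lemma}

\begin{lemma}\label{l:weak}
Let $\mu>0$ and $u_n\in\Sigma^+$. If $J_\mu(u_n)\le E$, $J'_\mu(u_n)\to0$ and $G(u_n)\to g>0$, then \eqref{e:main} has a solution $v$ with $\int Vv^p\le gE^{p/(q-p)}$.
\end{lemma}
\begin{proof}
Along a subsequence, $J_\mu(u_n)\to\Lambda\in[S,E]$, and $u_n\to u$ weakly in $X$, strongly in $L^p$ and a.e. Hence $\int Vu^p=g$. The sequences $|Du_n|^{p-2}Du_n$ and $u_n^{q-1}$ are bounded in $L^{p'}(\kappa)$ and $L^{q'}$ and converge a.e., so they converge weakly. By \eqref{e:der}, $v=\Lambda^{1/(q-p)}u$ is a nonzero, nonnegative weak solution of the equation. It is positive a.e.\ in $\Omega$ by the strong minimum principle \cite{DQ}.
\end{proof}

For a compact metric space $K$, let $B_k(K)$ be the space of probability measures on $K$ supported on at most $k$ points. H\"older's inequality gives $B_k(\overline\Omega)\subset\mathcal A_k$. For $0<\varepsilon<1$ put
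\[
O(k,\varepsilon)=\Big\{\xi\in B_k(\overline\Omega):\text{ every atom of }\xi\text{ has mass less than }\tfrac1{k-\varepsilon}\Big\}.
\]
This set is open in $B_k(\overline\Omega)$, and its elements have exactly $k$ atoms. Condition ({\bf H}) enters only through the next lemma, which is proved in Appendix C.

\begin{lemma}\label{l:top}
There are a prime $\ell$, a compact set $K\subset\Omega$ and $L>0$ with the following property. For each large power $k$ of $\ell$ there is a compact set $Y_k$, with $B_{k-1}(K)\subset Y_k\subset B_k(K)$, such that:
\begin{enumerate}
\item among the $k$ atoms of any $\xi\in Y_k\setminus B_{k-1}(K)$ there are at least $k/4$ disjoint pairs of points at distance at most $L/k$;
\item for each $\varepsilon\in(0,1)$ there are a pointed CW complex $(Q,*)$ and a continuous map $\theta:B_k(\overline\Omega)\to Q$, equal to $*$ outside a compact subset of $O(k,\varepsilon)$, such that $\theta|_{Y_k}$ is not homotopic to $*$ relative to $B_{k-1}(K)$.
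\end{enumerate}
\end{lemma}
We fix $\ell$, $K$ and $L$. From now on $k$ is a large power of $\ell$.

\section{Estimates of the functional and of its gradient}
\subsection{The functional on sums of bubbles}
For $a\in K$ and large $\lambda$ let
\[
U_{a,\lambda}(x)=\lambda^{N/q}\big(U(\lambda(x-a))-A_0\lambda^{-\alpha}\big)_+ .
\]
By \eqref{e:U}, we can fix $A_0$ so that these functions are supported in $\Omega$. For $\xi=\sum t_i\delta_{a_i}\in B_k(K)$ and $p\le\rho\le q$, set
\[
\varphi_{\lambda,\rho}(\xi)=\frac{u}{\|u\|_q}\in\Sigma^+,\qquad u=\Big(\sum_i t_iU_{a_i,\lambda}^\rho\Big)^{1/\rho}.
\]
This depends only on the measure $\xi$. It is continuous in $(\xi,\lambda,\rho)$ by the generalized dominated convergence theorem, because $|Du|\le\sum|DU_{a_i,\lambda}|$. The measure $\varphi_{\lambda,q}(\xi)^q\,dx$ is the convolution of $\xi$ with an approximate identity, so
\begin{equation}\label{e:conv}
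\varphi_{\lambda,q}(\xi)^q\,dx\to\xi\quad\text{in }\mathcal P\text{ as }\lambda\to\infty,\text{ uniformly in }\xi .
\end{equation}

\begin{lemma}\label{l:test}
There are $c_0,C_0,k_0>0$, depending only on $N,s,p,\Omega$, such that the following holds. Put
\[
\lambda_k=k^{1/\beta},\qquad \varepsilon(k,\mu)=C_0\big(k^{1-\alpha/\beta}+\mu\|V\|k^{1-sp/\beta}\big),
\]
and let $k\ge k_0$ and $\varepsilon(k,\mu)\le\varepsilon\le c_0$. Then:
\begin{enumerate}
\item for $\lambda\ge\lambda_k$ and $p\le\rho\le q$, the function $J_\mu\circ\varphi_{\lambda,\rho}$ is at most $b(k+\varepsilon)$ on $B_k(K)$ and at most $b(k-\varepsilon)$ on $B_{k-1}(K)$;
\item $J_\mu\circ\varphi_{\lambda_k,p}\le b(k-\varepsilon)$ on $Y_k$;
\item for each $M>0$, $J_M\circ\varphi_{\lambda,q}\le b(k+\varepsilon)$ on $B_k(K)$ for all large $\lambda$.
\end{enumerate}
\end{lemma}
The proof is in Appendix A. We may assume that $c_0\le(2^\sigma-1)/8$.

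\subsection{The gradient at concentrated functions}
Let $\mathbf n$ be the outer unit normal of $\partial\Omega$. A \emph{direction} is a pair $d=(h,Z)$, where $h\in X$ and $Z$ is a vector field on $\R^N$, such that
\[
[h]\le1,\qquad \|Z\|_{C^2(\R^N)}\le1,\qquad Z\cdot\mathbf n\ge0\ \text{ on }\partial\Omega .
\]
The directions form a convex set. For $\tau\ge0$ the flow $\phi_\tau$ of $Z$ maps $\R^N\setminus\Omega$ into itself. Hence
\[
u_{\tau,d}=(u+\tau h)\circ\phi_\tau
\]
belongs to $X$. It depends continuously on $(u,\tau,d)$, because composition with $\phi_\tau$ is uniformly bounded on $W^{s,p}(\R^N)$ for $\tau\le1$ and $C_c^\infty(\R^N)$ is dense in that space.

Changing variables in the three integrals that define $J_\mu$, we get
\begin{equation}\label{e:taylor}
J_\mu(u_{\tau,d})=J_\mu(u)+\tau\,\partial_dJ_\mu(u)+o(\tau),\qquad \partial_dJ_\mu(u)=J_\mu'(u)h+\partial_ZJ_\mu(u).
\end{equation}
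For fixed $\mu$ this holds uniformly in $d$ and for $u$ in bounded subsets of $\Sigma^+$. Here
\begin{equation}\label{e:inner}
\partial_ZJ_\mu(u)=-\iint|Du|^pH_Z\,d\kappa-\mu\int u^p\dv(VZ)+\frac pqJ_\mu(u)\int u^q\dv Z,
\end{equation}
\[
H_Z(x,y)=\dv Z(x)+\dv Z(y)-(N+sp)\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}.
\]
The quantity $\partial_dJ_\mu(u)$ is linear in $d$, affine in $\mu$ and continuous in $u$. We put $|\partial J_\mu|(u)=\sup_d\big(-\partial_dJ_\mu(u)\big)$.

\begin{lemma}\label{l:grad}
For $E,\mu_1>0$ there is $g_0>0$ such that
\[
|\partial J_\mu|(u)\ge G(u)^2
\]
whenever $\mu\ge\mu_1$, $u\in\Sigma^+$, $J_\mu(u)\le E$ and $G(u)\le g_0$.
\end{lemma}
The proof is in Appendix B.

\section{The structure at infinity}
We first extend the map $\theta$ of Lemma \ref{l:top} to all limits of concentrated functions with energy at most $b(k+\varepsilon)$.

\begin{lemma}\label{l:ext}
Let $0<\varepsilon\le c_0$. There are neighborhoods $\mathcal U^-\subset\mathcal U^+$ of $\mathcal A_{k-\varepsilon}$ and $\mathcal A_{k+\varepsilon}$ in $\mathcal P$, and a continuous extension $\Theta:\mathcal U^+\to Q$ of $\theta$, such that $\Theta=*$ on $\mathcal U^-$.
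\end{lemma}
\begin{proof}
Call $(k-\varepsilon)\nu(B)$ the \emph{weight} of a set $B$ for the measure $\nu$. Let $\mathcal O$ be the set of $\nu\in\mathcal A_{k+\varepsilon}$ whose atoms all have weight less than $1$. It is open in $\mathcal A_{k+\varepsilon}$. It does not meet $\mathcal A_{k-\varepsilon}$, since $\sum a_i^{1-\sigma}\ge(\max a_i)^{-\sigma}$.

Let $t_i$ be the weights of the atoms of $\nu\in\mathcal O$. Then $\sum t_i=k-\varepsilon$ and $\sum t_i^{1-\sigma}\le k+\varepsilon$. By concavity, $t^{1-\sigma}-t\ge(2^\sigma-1)\min(t,1-t)$ on $[0,1]$. Therefore
\[
\sum_i\min(t_i,1-t_i)\le\frac{2\varepsilon}{2^\sigma-1}\le\frac14 .
\]
It follows that exactly $k$ atoms $x_1,\dots,x_k$ have weight at least $3/4$, and that the others have total weight at most $1/4$.

The set $\{x_1,\dots,x_k\}$ depends continuously on $\nu\in\mathcal O$. Indeed, if $\nu_n\to\nu$ in $\mathcal O$, any limits of the $k$ large atoms of $\nu_n$ are atoms of $\nu$ of weight at least $3/4$. These limits are distinct, since $\nu$ has no atom of weight $3/2$ or more.

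Define a continuous map $\Psi:\mathcal O\to B_k(\overline\Omega)$ by
\[
\Psi(\nu)=\sum_{i=1}^k\Big(\int f_i\,d\nu\Big)\delta_{x_i},\qquad
f_i(x)=\frac{\prod_{j\ne i}|x-x_j|}{\sum_l\prod_{j\ne l}|x-x_j|}.
\]
It is the identity on $\mathcal O\cap B_k(\overline\Omega)=O(k,\varepsilon)$.

Let $C\subset O(k,\varepsilon)$ be a compact set outside which $\theta=*$. We claim that $\Psi^{-1}(C)$ is compact. Suppose that $\nu_n\in\Psi^{-1}(C)$, $\nu_n\to\nu\in\mathcal A_{k+\varepsilon}$ and $\Psi(\nu_n)\to\sum m_i\delta_{x_i}\in C$. The large atoms of $\nu_n$ converge to the $k$ distinct points $x_i$. Hence $\nu(\{x_i\})\le\int f_i\,d\nu=m_i<1/(k-\varepsilon)$, and the complement of these points has weight at most $1/4$ for $\nu$. So $\nu\in\mathcal O$, and the claim follows.

Choose a closed neighborhood $\mathcal U^-$ of $\mathcal A_{k-\varepsilon}$ disjoint from $\Psi^{-1}(C)$. On the closed set $\mathcal A_{k+\varepsilon}\cup\mathcal U^-$, let $\Theta=\theta\circ\Psi$ on $\mathcal O$ and $\Theta=*$ elsewhere. By the claim, this map is continuous. It extends to a neighborhood $\mathcal U^+$, because CW complexes are absolute neighborhood extensors for metric spaces.
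\end{proof}

In the next lemma $M$ is large, so that $\{J_M<2E\}$ consists of concentrated functions.

\begin{lemma}\label{l:def}
For $E,\mu_1>0$ there is $M_0$ with the following property. Let $M\ge M_0$, $\mu_1\le\mu\le M$ and $\gamma>0$. Suppose that \eqref{e:main} has no solution $v$ with $\int Vv^p\le2\gamma E^{p/(q-p)}$. Then there are $\eta>0$ and a continuous map $T$ from $\mathcal L=\{u\in\Sigma^+:J_\mu(u)\le E\}$ to itself such that:
\begin{enumerate}
\item $J_\mu(Tu)\le J_\mu(u)$, and $Tu=u$ if $J_M(u)\le3E/2$;
\item if $J_M(u)<2E$, then $J_M(Tu)<2E$;
\item if $J_M(u)\ge2E$ and $G(u)\le\gamma$, then $J_\mu(Tu)\le J_\mu(u)-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g_0$ from Lemma \ref{l:grad} for the pair $(3E,\mu_1)$, and let $M_0=3E/g_0$. Put
\[
\mathcal L'=\{u\in\mathcal L: J_M(u)\ge3E/2,\ G(u)\le2\gamma\}.
\]
On $\mathcal L'$ we have $G\ge E/(2M)$. By Lemma \ref{l:weak} and the hypothesis, there is $\omega>0$ with $\|J'_\mu\|\ge2\omega$ on $\mathcal L'$. We take $2\omega\le(E/2M)^2$. Thus every $u\in\mathcal L'$ has a direction $d$ with $\partial_dJ_\mu(u)<-\omega$.

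If in addition $J_M(u)\le3E$, we claim that $d$ can be chosen so that also $\partial_dJ_M(u)<-\omega$. Otherwise the convex set of all points $(\partial_dJ_\mu(u),\partial_dJ_M(u))$ misses the quadrant $(-\infty,-\omega)^2$. Separating the two sets, we find $t\in[0,1]$ such that $\partial_dJ_{\mu'}(u)\ge-\omega$ for all $d$, where $\mu'=t\mu+(1-t)M$. But $J_{\mu'}(u)\le3E$ and $G(u)\le3E/M\le g_0$. Lemma \ref{l:grad} then gives $|\partial J_{\mu'}|(u)\ge2\omega$, a contradiction.

A partition of unity now yields a continuous field of directions $d(u)$ on $\mathcal L'$ such that $\partial_{d(u)}J_\mu(u)<-\omega$ everywhere, and $\partial_{d(u)}J_M(u)<-\omega$ where $J_M(u)\le2E$. Let $\zeta:\mathcal L\to[0,1]$ be continuous, supported in $\{J_M>3E/2,\ G<2\gamma\}$, and equal to $1$ on $\{J_M\ge2E,\ G\le\gamma\}$. Set $Tu=u$ off $\mathcal L'$, and on $\mathcal L'$ set
\[
Tu=\frac{|w|}{\|w\|_q},\qquad w=u_{\tau\zeta(u),\,d(u)}.
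\]
The map $w\mapsto|w|$ is continuous on $X$ and does not increase $J_\mu$ or $J_M$. By \eqref{e:taylor}, properties (1)--(3) hold for small $\tau>0$, with $\eta=\omega\tau/2$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}
Let $0<\mu_1\le\mu_2$, and suppose that $k\ge k_0$ and $\varepsilon:=\varepsilon(k,\mu_2)\le c_0$. Put $E=b(k+\varepsilon)$, and let $\theta$, $\Theta$ and $\mathcal U^\pm$ be given by Lemmas \ref{l:top} and \ref{l:ext}.

Since $G\le2E/M$ on $\{J_M\le2E\}$, Lemma \ref{l:cc} allows us to fix $M\ge\max(M_0,\mu_2)$ so large that, for $u\in\Sigma^+$ and either sign,
\begin{equation}\label{e:near}
J_M(u)\le2E\ \text{ and }\ J_0(u)\le b(k\pm\varepsilon)\quad\Longrightarrow\quad u^q\,dx\in\mathcal U^\pm .
\end{equation}
By Lemma \ref{l:test}(3), we can then fix $\lambda_*\ge\lambda_k$ such that $J_M\circ\varphi_{\lambda,q}\le E$ for all $\lambda\ge\lambda_*$.

For $\mu\in[\mu_1,\mu_2]$, let $\Gamma_\mu$ be the set of continuous maps $f:Y_k\times[0,1]\to\Sigma^+$ such that $f(\cdot,0)=\varphi_{\lambda_*,q}$, $J_\mu\circ f\le E$, and
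\[
J_\mu\circ f\le b(k-\varepsilon)\quad\text{on }\ (Y_k\times\{1\})\cup(B_{k-1}(K)\times[0,1]).
\]
By Lemma \ref{l:test}, moving $(\lambda,\rho)$ linearly from $(\lambda_*,q)$ to $(\lambda_k,p)$ in $\varphi_{\lambda,\rho}$ gives an element of $\Gamma_\mu$.

\begin{lemma}\label{l:link}
The image of every $f\in\Gamma_\mu$ contains a point $u$ with $J_M(u)>2E$ and $J_0(u)>b(k-\varepsilon)$.
\end{lemma}
\begin{proof}
Set $\Phi(u)=\Theta(u^q\,dx)$ on $\{J_0\le E,\ J_M\le2E\}$, and $\Phi=*$ on $\{J_0\le b(k-\varepsilon)\}$. By \eqref{e:near}, this defines a continuous map on the union of these two closed subsets of $\Sigma^+$.

By \eqref{e:conv}, the maps $\Phi\circ\varphi_{\lambda,q}$ with $\lambda\ge\lambda_*$ give a homotopy from $\Phi\circ f(\cdot,0)$ to $\theta|_{Y_k}$, relative to $B_{k-1}(K)$. If the lemma failed, $\Phi\circ f$ would be defined everywhere. It would be a homotopy from $\Phi\circ f(\cdot,0)$ to $*$ relative to $B_{k-1}(K)$, contrary to Lemma \ref{l:top}(2).
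\end{proof}

Define
\[
c_k(\mu)=\inf_{f\in\Gamma_\mu}m_\mu(f),\qquad m_\mu(f)=\max\{J_\mu(u):u\in\operatorname{Im}f,\ J_M(u)\ge2E\}.
\]
The function $c_k$ is nondecreasing on $[\mu_1,\mu_2]$, since $\Gamma_\mu$ shrinks and $J_\mu$ grows as $\mu$ increases. By Lemma \ref{l:link},
\begin{equation}\label{e:window}
b(k-\varepsilon)\le c_k(\mu)\le b(k+\varepsilon).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:1}]
Take $\mu_1=\mu_2=\mu$. In case (1) we have $sp>\beta$ and $\alpha>\beta$, so $\varepsilon(k,\mu)\le c_0$ for large $k$. In case (2) we fix $k$ with $C_0k^{1-\alpha/\beta}\le c_0/2$. Then $\varepsilon(k,\mu)\le c_0$ when $\mu\|V\|$ is small. In both cases $c_k(\mu)$ is defined.

Suppose that \eqref{e:main} has no solution. Apply Lemma \ref{l:def} with $\gamma=E/\mu$, so that $G\le\gamma$ on all of $\mathcal L$. If $f\in\Gamma_\mu$, then $T\circ f\in\Gamma_\mu$ by property (1), and $m_\mu(T\circ f)\le m_\mu(f)-\eta$ by properties (2) and (3). Hence $c_k(\mu)\le c_k(\mu)-\eta$, which is impossible.
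\end{proof}

\section{Proof of Theorem \ref{t:2}}
It is enough to treat $\mu$ in a fixed interval $(\mu_1,\mu_2)$ with $\mu_1>0$. Since $\varepsilon_k=\varepsilon(k,\mu_2)\to0$, the monotone functions $c_k$ are defined on $[\mu_1,\mu_2]$ for all large powers $k$ of $\ell$. By \eqref{e:window},
\[
\int_{\mu_1}^{\mu_2}k^{1-\sigma}c_k'(\mu)\,d\mu\le k^{1-\sigma}\big(b(k+\varepsilon_k)-b(k-\varepsilon_k)\big)\le C\varepsilon_k .
\]
By Fatou's lemma, for almost every $\mu$ all the $c_k$ are differentiable at $\mu$ and
\begin{equation}\label{e:liminf}
\liminf_{k\to\infty}k^{1-\sigma}c_k'(\mu)=0 .
\end{equation}

Fix such a $\mu$. For given $k$, put $\gamma=2c_k'(\mu)+1/k$. We claim that \eqref{e:main} has a solution $v_k$ with $\int Vv_k^p\le2\gamma E^{p/(q-p)}$.

If not, let $T$ and $\eta$ be given by Lemma \ref{l:def}. Choose $\tau>0$ so small that $\gamma\tau<\eta$ and $c_k(\mu+\tau)<c_k(\mu)+\gamma\tau/2$. Then choose $f\in\Gamma_{\mu+\tau}\subset\Gamma_\mu$ with $m_{\mu+\tau}(f)<c_k(\mu)+\gamma\tau/2$. Let $u\in\operatorname{Im}f$ satisfy $J_M(Tu)\ge2E$, so that also $J_M(u)\ge2E$. If $G(u)\le\gamma$, then
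\[
J_\mu(Tu)\le J_{\mu+\tau}(u)-\eta<c_k(\mu)-\gamma\tau/2 .
\]
If $G(u)>\gamma$, then
\[
J_\mu(Tu)\le J_{\mu+\tau}(u)-\tau G(u)<c_k(\mu)-\gamma\tau/2 .
\]
Thus $T\circ f\in\Gamma_\mu$ and $m_\mu(T\circ f)<c_k(\mu)$. This contradiction proves the claim.

Since $E\le Ck^\sigma$ and $\sigma p/(q-p)=1-\sigma$, we obtain
\[
0<\int Vv_k^p\le C\big(k^{1-\sigma}c_k'(\mu)+k^{-\sigma}\big).
\]
By \eqref{e:liminf}, a subsequence of $(v_k)$ tends to $0$ in $L^p$. \qed

\appendix
\section{Proof of Lemma \ref{l:test}}
We have $\alpha(q-1)>N$, and $\alpha p>N$ because $N>sp^2$. So $U\in L^{q-1}\cap L^p$. Truncation does not increase the seminorm, and $(U-t)_+^q\ge U^q-qtU^{q-1}$. After scaling, this gives
\[
[U_{a,\lambda}]^p\le S,\qquad \int U_{a,\lambda}^p\le C\lambda^{-sp},\qquad 1\ge I_\lambda:=\int U_{a,\lambda}^q\ge1-C\lambda^{-\alpha}\ge\tfrac12
\]
for large $\lambda$. Consequently
\begin{equation}\label{e:one}
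[U_{a,\lambda}]^p+\mu\int VU_{a,\lambda}^p\le S(1+e)I_\lambda^{p/q},\qquad e=C\big(\lambda^{-\alpha}+\mu\|V\|\lambda^{-sp}\big).
\end{equation}

Let $\xi\in B_j(K)$ with $j\le k$. Write $U_i=U_{a_i,\lambda}$ and $\tau_i=t_i^{1/\rho}$, so that $u$ is the $\ell^\rho$ norm of the vector $(\tau_iU_i)_i$. The triangle inequality and the monotonicity of these norms give
\[
|Du|^p\le\sum\tau_i^p|DU_i|^p,\qquad u^p\le\sum\tau_i^pU_i^p,\qquad u^q\ge\sum\tau_i^qU_i^q .
\]
For $\rho=p$, the first inequality is the hidden convexity of \cite{FP}. By H\"older's inequality, $\sum\tau_i^p\le j^\sigma(\sum\tau_i^q)^{p/q}$. Therefore
\begin{equation}\label{e:sum}
J_\mu(u)\le(1+e)\,b(j).
\end{equation}
This holds for every $\mu$, and so it proves (3).

For $\lambda\ge\lambda_k$ we have $ke\le C\varepsilon/C_0$. If $C_0$ is large and $c_0\le1/2$, it follows that
\begin{equation}\label{e:shift}
(1+e)\,b(t)\le b(t+\varepsilon)\qquad\text{for }0<t\le k .
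\end{equation}
Since $k-1+\varepsilon\le k-\varepsilon$, statement (1) follows from \eqref{e:sum} and \eqref{e:shift}.

It remains to prove (2) for $\xi\in Y_k\setminus B_{k-1}(K)$. Now $\lambda=\lambda_k$ and $\rho=p$. Let $|a_i-a_j|\le L/k$, and put $R=L\lambda_k/k=Lk^{(p-1)/N}$. Since $R/\lambda_k\to0$, \eqref{e:U} shows that $U_i$ and $U_j$ are both at least $c\lambda_k^{N/q}R^{-\alpha}$ on $B(a_i,L/k)$ when $k$ is large. Hence
\begin{equation}\label{e:overlap}
\int\min(U_i,U_j)^q\ge cR^{N-\alpha q}=cR^{-N/(p-1)}\ge c'/k .
\end{equation}

Multiply the $t_i$ by $k$, so that $\sum t_i=k$, and let $r=q/p$. For $x,y\ge0$ we have
\[
(x+y)^r\ge x^r+y^r+(2^r-2)\min(x,y)^r .
\]
Write $t^r=1+r(t-1)+\psi(t)$. Then $\psi\ge0$, and $\psi\ge\psi(1/2)>0$ on $[0,1/2]$. Group the terms of $u^q=(\sum t_iU_i^p)^r$ according to the disjoint pairs of Lemma \ref{l:top}(1). Using \eqref{e:overlap}, we get
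\[
\int u^q\ge I_\lambda\Big(k+\sum_i\psi(t_i)\Big)+\frac{c}{k}\sum_{\text{pairs}}\min(t_i,t_j)^r .
\]
Each pair contributes at least $c/k$, for a smaller $c>0$. It does so through $\psi$ if one of its coefficients is at most $1/2$, and through the last sum otherwise. There are at least $k/4$ pairs, so $\int u^q\ge I_\lambda(k+c/4)$.

By \eqref{e:one} and \eqref{e:shift}, for some $c_1>0$ independent of $k$,
\[
J_\mu(u)\le(1+e)\,S\,k\,(k+c/4)^{-p/q}\le(1+e)\,b(k-c_1)\le b(k-c_1+\varepsilon).
\]
This gives (2) if $c_0\le c_1/2$. \qed

\section{Proof of Lemma \ref{l:grad}}
Suppose that there are $\mu_n\ge\mu_1$ and $u_n\in\Sigma^+$ with
\[
\Lambda_n:=J_{\mu_n}(u_n)\le E,\qquad g_n:=G(u_n)\to0,\qquad |\partial J_{\mu_n}|(u_n)<g_n^2 .
\]
We may assume that $u_n^q\,dx\to\nu$ in $\mathcal P$. Put $w_n=g_n^{-1/p}u_n$, so that $\int Vw_n^p=1$. From now on we drop the index $n$.

By \eqref{e:der}, if $h\in X$, $h\ge0$ and $[h]\le C[w]$, then
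\begin{equation}\label{e:sub}
\langle Aw,h\rangle\le E\int u^{q-p}w^{p-1}h+o(1).
\end{equation}
Indeed, the term containing $\mu$ is nonnegative, and the error is at most $g^2g^{-(p-1)/p}[h]=O(g)$.

\smallskip
\emph{Step 1: $w\rightharpoonup0$ in $L^p$.} Take $h=\min(w,1)$ in \eqref{e:sub}. Then
\[
[h]^p\le\langle Aw,h\rangle\le E\|w\|_p^{p-1}\Big(\int u^{p(q-p)}\Big)^{1/p}+o(1).
\]
The condition $N>sp^2$ means that $p(q-p)<q$. Since $u$ is bounded in $L^q$ and tends to $0$ in $L^p$, the right side tends to $0$. So $w\to0$ in measure. As $w$ is bounded in $L^p$, it tends weakly to $0$. In particular $\int w\to0$.

\smallskip
\emph{Step 2: there is a finite set $F\subset\overline\Omega$ such that $[\chi w]\to0$ for every smooth $\chi:\R^N\to[0,1]$ that vanishes near $F$.} Suppose that $a=w(x)\ge a'=w(y)$. Then
\[
|Dw|^{p-2}Dw\,D(\chi^pw)=\chi(x)^p(a-a')^p+a'(a-a')^{p-1}D(\chi^p),
\]
and $|D(\chi^p)|\le C(\chi(x)^{p-1}|D\chi|+|D\chi|^p)$. By Young's inequality, the displayed expression is at least
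\[
\tfrac12\chi(x)^p(a-a')^p-Ca^{p-1}a'|D\chi|^p .
\]
Also $D(\chi w)=\chi(x)(a-a')+a'D\chi$. Integrating, and using the symmetry in $x$ and $y$, we find
\[
[\chi w]^p\le C_p\langle Aw,\chi^pw\rangle+C\iint_{\Omega\times\Omega}w(x)^{p-1}w(y)|D\chi|^p\,d\kappa ,
\]
where $C_p$ depends only on $p$.

The kernel $|x-y|^{p-sp-N}$ defines a compact operator on $L^p(\Omega)$, so the last term tends to $0$ by Step 1. Now \eqref{e:sub} and the inequalities of H\"older and Sobolev give
\[
[\chi w]^p\le C_pES^{-1}\Big(\int_{\operatorname{supp}\chi}u^q\Big)^\sigma[\chi w]^p+o(1).
\]
Define $a_0$ by $C_pES^{-1}a_0^\sigma=1/2$, and let $F$ be the set of atoms of $\nu$ of mass at least $a_0$. Every point outside $F$ is the centre of a closed ball of $\nu$-measure less than $a_0$. If $\chi$ is supported in such a ball, then $[\chi w]\to0$. A partition of unity completes this step.

\smallskip
\emph{Step 3: the vector field.} For $x_i\in F\cap\Omega$ put $Z_i(x)=x-x_i$. For $x_i\in F\cap\partial\Omega$ put $Z_i(x)=x-x_i+t\mathbf n(x_i)$. Let $Z=\sum\zeta_iZ_i$, where $\zeta_i$ is a smooth cut-off function with values in $[0,1]$, equal to $1$ on $B_i=B(x_i,2r)$ and supported in $B(x_i,3r)$. Choose first $t>0$ and then $r>0$ small enough. Then the balls $B(x_i,3r)$ are disjoint, $Z\cdot\mathbf n\ge0$ on $\partial\Omega$, and $|Z\cdot\nabla V|\le\frac{sp}2V$ on $\overline\Omega$.

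A fixed positive multiple of $(0,Z)$ is a direction, so
\begin{equation}\label{e:lower}
g^{-1}\partial_ZJ_\mu(u)\ge-Cg=o(1).
\end{equation}
Put $H=H_Z-(N-sp)$. Since $Np/q=N-sp$, formula \eqref{e:inner} can be written as
\begin{equation}\label{e:three}
\begin{aligned}
g^{-1}\partial_ZJ_\mu(u)={}&-\iint|Dw|^pH\,d\kappa-\mu\int w^p\big(\dv(VZ)-(N-sp)V\big)\\
&+\frac pq\Lambda\int u^{q-p}w^p(\dv Z-N).
\end{aligned}
\end{equation}

Let $\chi$ be as in Step 2, with $\chi=1$ outside $\bigcup B(x_i,r)$. Since $\dv Z=N$ on each $B_i$, the third term is $O(\|\chi w\|_q^p)=o(1)$. On $B_i\cap\Omega$ we have
\[
\dv(VZ)-(N-sp)V=spV+Z\cdot\nabla V\ge\tfrac{sp}2V,
\]
and $w\to0$ in $L^p$ outside these balls. So the second term is at most $-\mu(sp/2-o(1))$.

\smallskip
\emph{Step 4: the first term of \eqref{e:three} tends to $0$.} The function $H$ is bounded and symmetric, and it vanishes outside $W=\R^{2N}\setminus\bigcup(B_i\times B_i)$. Put $v=(1-\chi)w$. If $(x,y)\in W$ and one of $v(x)$, $v(y)$ is nonzero, then $|x-y|\ge r$. Hence $Dv$ is bounded in $L^p(W,\kappa)$. Since $[w-v]\to0$,
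\[
\iint|Dw|^pH\,d\kappa=\iint|Dv|^pH\,d\kappa+o(1).
\]

For $a,a'\ge0$ we have $\big||a-a'|^p-a^p-a'^p\big|\le C(a^{p-1}a'+aa'^{p-1})$. Moreover $\int v^{p-1}\int v\to0$ by Step 1. Therefore
\[
\iint|Dv|^pH\,d\kappa=2\int v(x)^p\Big(\int_{\R^N}\frac{H(x,y)}{|x-y|^{N+sp}}\,dy\Big)dx+o(1).
\]
Let $x\in B(x_i,r)$. We have $H=H_{Z-Z_i}$, and $Z-Z_i$ vanishes on $B_i$. It follows that
\[
\frac{H(x,y)}{|x-y|^{N+sp}}=\dv_y\Big(\frac{Z(y)-Z_i(y)}{|x-y|^{N+sp}}\Big).
\]
This vector field is smooth in $y$ and is $O(|y|^{1-N-sp})$ at infinity. So the inner integral is zero, which proves Step 4.

Steps 3 and 4 give $\limsup g^{-1}\partial_ZJ_\mu(u)\le-\mu_1sp/2$. This contradicts \eqref{e:lower}. \qed

\section{Proof of Lemma \ref{l:top}}
We use \v Cech cohomology, so that $H^*(A,A')=H_c^*(A\setminus A')$ for compact pairs.

\smallskip
\emph{Step 1: the sets $K$ and $Y_k$.} The homology of $\Omega$ is finitely generated. By ({\bf H}), there are a prime $\ell$ and $m\ge1$ with $H_m(\Omega;\F)\ne0$, where $\F=\mathbb Z/\ell$. From now on the coefficients are in $\F$. Choose $a\in H^m(\overline\Omega)$ and a cycle $z$ of a rectilinear triangulation of $\Omega$ with $a(z)=1$. Let $K$ be the union of the closed $m$-simplices of $z$.

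Let $\pi:\R^N\to\R^{m-1}$ be a linear map that has rank $m-1$ on each of these simplices, and set
\[
Y_k=B_{k-1}(K)\cup\{\xi\in B_k(K):\pi\text{ is constant on }\operatorname{supp}\xi\}.
\]
Each fibre of $\pi|_K$ is a union of a bounded number of segments of bounded length. For a suitable $L$ and all large $k$, it is therefore the union of at most $k/2$ disjoint sets of diameter at most $L/k$. Pairing the atoms inside each of these sets leaves at most $k/2$ atoms unpaired. This proves (1).

Represent $a$ by a map $g$ from $\overline\Omega$ to an Eilenberg--MacLane complex of type $(\F,m)$ whose $m$-skeleton is $S^m$. After a homotopy, $g(K)\subset S^m$ and $g_*z=[S^m]$. The image of $g$ lies in a finite subcomplex $P\supset S^m$, and the map $H_*(S^m)\to H_*(P)$ is injective.

\smallskip
\emph{Step 2: the restriction map $H^*(B_k(P),B_{k-1}(P))\to H^*(B_k(S^m),B_{k-1}(S^m))$ is onto.} We recall the argument of Kallel and Karoui \cite{KK}, since we need its naturality. Let $A$ be a finite complex, $A^{*k}$ its $k$-fold join, and $\Sk$ the symmetric group.

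The natural map $A^{*k}/\Sk\to B_k(A)$ has contractible fibres. Indeed, a point of a fibre is a splitting of the atoms into pieces, and one can move the mass of each atom linearly to its largest piece. By the Vietoris--Begle theorem, the map induces an isomorphism in cohomology. Next, if $CA$ is the cone over $A$, then $(CA)^k$ is the cone over $A^{*k}$. So the suspension of $A^{*k}/\Sk$ is naturally homeomorphic to $(CA/A)^{\wedge k}/\Sk$.

For a pointed simplicial set $Y$, the simplicial vector space of reduced chains of $Y^{\wedge k}/\Sk$ is the $k$-th symmetric power of that of $Y$. Over a field, a map of simplicial vector spaces that is injective in homology has a left homotopy inverse. Symmetric powers preserve simplicial homotopies \cite{D}. Hence $H^*(B_j(P))\to H^*(B_j(S^m))$ is onto for every $j$.

Finally, the inclusion $B_{k-1}(A)\to B_k(A)$ is null-homotopic, through $\xi\mapsto(1-t)\xi+t\delta_{x_0}$. So there are natural exact sequences
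\[
0\to\widetilde H^{i-1}(B_{k-1}(A))\to H^i(B_k(A),B_{k-1}(A))\to\widetilde H^i(B_k(A))\to0,
\]
and Step 2 follows.

\smallskip
\emph{Step 3: a class that does not vanish on $Y_k$.} Let $F_k(A)$ be the space of ordered $k$-tuples of distinct points of $A$, and let $\Delta$ be the open $(k-1)$-simplex. Then
\[
M(A):=B_k(A)\setminus B_{k-1}(A)=F_k(A)\times_{\Sk}\Delta .
\]
Consider the representation of $\Sk$ on $(\R^{m-1})^k$ modulo the diagonal. It defines a vector bundle over $M(A)$. The Euler class $e_A$ of this bundle has coefficients in $\F$ twisted by $\operatorname{sgn}^{m-1}$.

We use the following known theorem (see \cite{BZ}, \cite{KHA} and the earlier works cited there): \emph{if $k$ is a power of $\ell$, then the twisted mod $\ell$ Euler class of this representation over $F_k(\R^m)/\Sk$ is not zero.} For $m=1$ the class is simply $1$. It follows that $e_{S^m}\ne0$.

The manifold $M(S^m)$ has orientation character $\operatorname{sgn}^{m+1}=\operatorname{sgn}^{m-1}$. By Poincar\'e duality, there is an untwisted class $\vartheta\in H_c^i(M(S^m))$, with $i=2k+m-2$, such that
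\[
\langle\vartheta\cup e_{S^m},[M(S^m)]\rangle\ne0 .
\]

The top-dimensional locally finite cycle $z^{\times k}\times[\Delta]$ on $F_k(K)\times\Delta$ transforms under $\Sk$ by $\operatorname{sgn}^{m+1}$. It therefore descends to a twisted cycle $z_k$ on $M(K)$. Let $M'\subset M(K)$ be the open set where the $k$ atoms have distinct images under $g$. The induced map $M'\to M(S^m)$ is proper and pulls back one bundle to the other. It sends $z_k|_{M'}$ to $[M(S^m)]$, because $g_*z=[S^m]$. Hence the class $g^*\vartheta\in H_c^i(M(K))$ satisfies
\[
\langle g^*\vartheta\cup e_K,z_k\rangle\ne0 .
\]

The map $(x_1,\dots,x_k)\mapsto(\pi(x_1),\dots,\pi(x_k))$ defines a section of the bundle over $M(K)$. Its zero set is $Y'=Y_k\setminus B_{k-1}(K)$, so $e_K$ vanishes on $M(K)\setminus Y'$. If $g^*\vartheta$ restricted to zero in $H_c^i(Y')$, it would come from $H_c^i(M(K)\setminus Y')$, and its product with $e_K$ would vanish. Thus $g^*\vartheta$ is not zero in $H^i(Y_k,B_{k-1}(K))$.

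\smallskip
\emph{Step 4: the map $\theta$.} By Step 2, $\vartheta$ extends to the pair $(B_k(P),B_{k-1}(P))$. Pulling this extension back by $g$, we get a class in $H_c^i(M(\overline\Omega))$ whose restriction to $(Y_k,B_{k-1}(K))$ is not zero.

We have $O(k,\varepsilon)=F_k(\overline\Omega)\times_{\Sk}\Delta'$, where $\Delta'\subset\Delta$ is an open convex symmetric neighborhood of the centre. By the Thom isomorphism, $H_c^i(O(k,\varepsilon))\to H_c^i(M(\overline\Omega))$ is bijective. Our class is therefore represented by a map $\theta$ from $B_k(\overline\Omega)$ to an Eilenberg--MacLane complex $Q$ of type $(\F,i)$ that equals $*$ outside a compact subset of $O(k,\varepsilon)$. This map has property (2). \qed

\end{document}
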